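# Intersection Genera of Toric Varieties and Projections of Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intersection cohomology of a toric variety has no natural ring structure, and it is not known whether its primitive Betti numbers obey Macaulay's inequalities. We show that they do obey the hyperplane inequality of commutative algebra, for all polytopes and in all degrees. The proof rests on an exact formula for Cayley polytopes. Applications include upper bound theorems for projections, and Macaulay's inequalities for a class of polytopes of unbounded dimension that need not have small resolutions. Stanley's conjecture for general polytopes is not settled.

---

Let $Q$ be a rational convex $d$-polytope with the origin in its interior, and let $X$ be the toric variety of the fan over its faces. The intersection genus of $X$, in the sense of Cappell and Shaneson [CS], is

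$$I\chi_y(X)=\sum_k h_k(Q)(-y)^k,\qquad h_k(Q)=\dim IH^{2k}(X;\mathbb R).$$

It is determined by the numbers $g_k(Q)=h_k(Q)-h_{k-1}(Q)$, $0\le k\le d/2$. We put $g_k=0$ for all other $k$, and write $g(Q)=\sum g_k(Q)t^k$.

These numbers depend only on the face lattice and are defined for all polytopes [S2]. It is convenient to work with pointed polyhedral cones, identifying a polytope with the cone over it. Set $g(\{0\})=1$. For a cone $\sigma$ of dimension $n\ge1$, $g(\sigma)$ is the unique polynomial of degree less than $n/2$ such that

$$t^n g(\sigma;1/t)=\sum_{\tau\le\sigma}g(\tau;t)\,(t-1)^{n-\dim\tau},\tag{1}$$

the sum being over all faces. A pyramid has the same $g$-polynomial as its base. Inequalities between polynomials or power series are meant coefficientwise.

We use one deep result. For every face $\tau$ of a pointed cone $\sigma$,

$$g(\sigma)\ge0,\qquad g(\sigma)\ge g(\tau)\,g(\sigma/\tau),\tag{2}$$

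where $\sigma/\tau$ is the image of $\sigma$ modulo the span of $\tau$. The second inequality was conjectured by Kalai and proved for rational cones by Braden and MacPherson [BM]. Both hold in general by Karu's hard Lefschetz theorem [K]; see [Br, Theorem 1.2]. Since $g_0=1$, they give $g(\sigma)\ge g(\sigma/\tau)$.

One would like to know which polynomials occur as $I\chi_y(X)$. An *M-sequence* is the Hilbert function of a commutative graded algebra generated in degree one. Equivalently, it is a sequence of nonnegative integers with $g_0=1$ that satisfies Macaulay's inequalities $g_{k+1}\le g_k^{\langle k\rangle}$ for $k\ge1$. The $g$-vectors of simplicial polytopes are exactly the M-sequences of the appropriate length [BL, S1], and Stanley conjectured that the $g$-vector of every polytope is an M-sequence [S2]. The evidence recorded in [Br] is Bayer's bound $g_k\le\binom{g_1+k-1}{k}$ [Ba], and Kalai's theorem that $g_k=0$ implies $g_{k+1}=0$. The conjecture is still listed as open in [GG].

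We fall short of proving it. For a graded algebra $A$ and a linear form $z$ one has

$$\dim A_{k+1}\le\dim A_k+\dim(A/zA)_{k+1}.$$

Green's proof of Macaulay's theorem [G] combines this with a bound for the last term. We prove an analogue of the displayed inequality for all polytopes, with a polytope of one higher dimension in the role of $A/zA$. We have no analogue of Green's bound.

**Theorem 1.** (a) *Let $Q$ be the image of a polytope $Q'$ under an affine map, with $\dim Q'=\dim Q+1$. Then*

$$g_{k+1}(Q)\le g_k(Q)+g_{k+1}(Q')\qquad\text{for all }k.$$

(b) *Let $v$ be a vertex of a polytope $Q$, let $Q/v$ be the vertex figure, and let $Q\setminus v$ be the convex hull of the other vertices. If $\dim(Q\setminus v)=\dim Q$, then*

$$g_{k+1}(Q)\le g_k(Q/v)+g_{k+1}(Q\setminus v)\qquad\text{for all }k.$$

No rationality or general position is assumed.

**Example.** The cyclic $(d+1)$-polytope with $N$ vertices projects onto the cyclic $d$-polytope with $N$ vertices. With $r=N-d-1$ and $k+1\le d/2$, part (a) reads

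$$\binom{r+k}{k+1}\le\binom{r+k-1}{k}+\binom{r+k-1}{k+1},$$

and equality holds.

Theorem 1 is deduced from an identity.

**Definition.** Let $\sigma$ be a pointed cone spanning a vector space $V$, and let $e\in V$ be a nonzero vector with $\mathbb Re\cap\sigma=\{0\}$. Write $\bar\sigma$ for the image of $\sigma$ in $V/\mathbb Re$; it is again pointed. Let $\Lambda(\sigma,e)\subset V\oplus\mathbb R$ be the cone generated by $\sigma\times\{0\}$ and the two vectors

$$a=(0,1),\qquad b=(e,1).$$

If $\sigma$ is the cone over $Q'$ and $e$ is parallel to $Q'$, this is the cone over the Cayley polytope of $Q'$ and a segment. In general it is the classical Lawrence extension; see [BS].

**Theorem 2.** *In this situation,*

$$g(\Lambda(\sigma,e))=g(\sigma)+t\,g(\bar\sigma).$$

For Lawrence polytopes, $g$ is known to be the $h$-polynomial of a broken circuit complex (see [PW]), and Theorem 2 corresponds to the usual deletion–contraction rule. The point here is that $\sigma$ is arbitrary. For a deletion formula for the analogous polynomials of matroids, see [BV].

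*Proof.* We argue by induction on $n=\dim\sigma$. The hypothesis on $e$ forces $n\ge2$. Write $\Lambda=\Lambda(\sigma,e)$.

We first list the faces of $\Lambda$. A linear form $(\xi,s)$ is nonnegative on $\Lambda$ exactly when

$$\xi|_\sigma\ge0,\qquad s\ge0,\qquad \xi(e)+s\ge0.$$

The face that it cuts out is generated by $\tau=\sigma\cap\ker\xi$, together with $a$ if $s=0$, and together with $b$ if $\xi(e)+s=0$.

For a fixed face $\tau$ of $\sigma$, the forms $\xi$ that are nonnegative on $\sigma$ and cut out $\tau$ make up a relatively open convex cone spanning $\tau^\perp$. The set of their values at $e$ is therefore $\{0\}$, an open half-line, or $\mathbb R$. The first case occurs exactly when $e$ lies in the span of $\tau$. The faces of $\Lambda$ that meet $V$ in $\tau$ are as follows.

1. If the set of values is $\{0\}$, they are $\tau$ and $\Lambda(\tau,e)$. The latter has dimension $\dim\tau+1$.
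2. If it is an open half-line, they are $\tau$ and one pyramid over $\tau$, with apex $a$ or $b$.
3. If it is $\mathbb R$, they are $\tau$, both pyramids, and the twofold pyramid generated by $\tau$, $a$ and $b$.

The faces of $\bar\sigma$ are cut out by the forms with $\xi(e)=0$. So they correspond bijectively to the faces $\tau$ of types 1 and 3, by $\tau\mapsto\bar\tau$. In type 1 we have $\dim\bar\tau=\dim\tau-1$, and in type 3 we have $\bar\tau\cong\tau$.

Put $w(\tau)=g(\tau)(t-1)^{-\dim\tau}$ and $G=g(\sigma)+t\,g(\bar\sigma)$. Form the sum of $w$ over all faces of $\Lambda$, but use $G$ in place of $g(\Lambda)$ in the top term. The induction hypothesis applies to the other faces of the form $\Lambda(\tau,e)$. Hence the faces lying over $\tau$ contribute, in the three cases,

$$\begin{aligned}
w(\tau)+\frac{g(\tau)+t\,g(\bar\tau)}{(t-1)^{\dim\tau+1}}&=\frac{t}{t-1}\,w(\tau)+\frac{t}{(t-1)^2}\,w(\bar\tau),\\
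\Bigl(1+\frac1{t-1}\Bigr)w(\tau)&=\frac{t}{t-1}\,w(\tau),\\
\Bigl(1+\frac1{t-1}\Bigr)^2w(\tau)&=\frac{t}{t-1}\,w(\tau)+\frac{t}{(t-1)^2}\,w(\bar\tau).
\end{aligned}$$

Add these over all $\tau$, and apply (1) to $\sigma$ and to $\bar\sigma$. The total is

$$\frac{t}{t-1}\cdot\frac{t^ng(\sigma;1/t)}{(t-1)^n}+\frac{t}{(t-1)^2}\cdot\frac{t^{n-1}g(\bar\sigma;1/t)}{(t-1)^{n-1}}=\frac{t^{n+1}G(1/t)}{(t-1)^{n+1}}.$$

Thus $G$ satisfies equation (1) for $\Lambda$. Its degree is less than $(n+1)/2$, so $G=g(\Lambda)$. ∎

*Proof of Theorem 1.* Neither $e$ nor $-e$ lies in $\sigma$, so the face $\{0\}$ is of type 3. Hence $a$ generates a face of $\Lambda$, and so do $a$ and $b$ together. The corresponding quotient cones are $\sigma+\mathbb R_{\ge0}e$ and $\bar\sigma$. By (2) and Theorem 2,

$$g(\sigma+\mathbb R_{\ge0}e)\le g(\sigma)+t\,g(\bar\sigma),\tag{3}$$

$$g(\bar\sigma)\le g(\sigma)+t\,g(\bar\sigma).\tag{4}$$

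For (a), let $\sigma$ be the cone over $Q'$ and let $e$ span the kernel of the projection. Then $\bar\sigma$ is the cone over $Q$, and (4) is the assertion.

For (b), let $\sigma$ be the cone over $Q\setminus v$ and let $e$ be the vector representing $v$. Then $\sigma+\mathbb R_{\ge0}e$ and $\bar\sigma$ are the cones over $Q$ and $Q/v$, and (3) is the assertion. ∎

Two upper bound theorems follow. For a matroid $M$ of rank $n$ with Tutte polynomial $T_M$, write $h_M(t)=t^nT_M(1/t,0)$. When $M$ has no loops, this is the $h$-polynomial of its broken circuit complex.

**Corollary 1.** (a) *If $Q$ is an affine image of $Q'$ and $c=\dim Q'-\dim Q$, then*

$$g(Q)\le\frac{g(Q')}{(1-t)^c}.$$

(b) *If a pointed cone $\sigma$ is generated by a finite family of nonzero vectors with matroid $M$, then $g(\sigma)\le h_M$.*

When $Q'$ is the simplex on the vertices of $Q$, part (a) is Bayer's bound. Part (b) can also be extracted from (2) and the known formula for Lawrence polytopes.

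*Proof.* Theorem 1(a) says that $(1-t)g(Q)\le g(Q')$ when $c=1$. Multiply by the nonnegative series $1/(1-t)$, and factor a general projection into $c$ steps. This gives (a).

For (b), use induction on the number of vectors; the empty family is trivial. Let $e$ be one of the vectors, and let $\sigma_0$ be the cone generated by the others. If $e$ is a coloop, then $\sigma$ is a pyramid over $\sigma_0$ and $h_M=h_{M\setminus e}$. Otherwise

$$h_M=h_{M\setminus e}+t\,h_{M/e},$$

and both terms are nonnegative. If $e\in\sigma_0$, then $\sigma=\sigma_0$ and we are done. If $e\notin\sigma_0$, then $\mathbb Re\cap\sigma_0=\{0\}$, because $\sigma$ is pointed. The images of the other vectors modulo $e$ are then nonzero, have matroid $M/e$, and generate the pointed cone $\bar\sigma_0$. Apply (3) to $\sigma_0$ and $e$. ∎

We turn to Stanley's conjecture. Although Theorem 1(a) is linear and the conjecture is not, a failure of the former would have disproved the latter.

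To see this, start with $(\sigma,e)$ and let $\sigma_1$ be a twofold pyramid over $\sigma$, with apices $a$ and $b$. Its image modulo $e_1=b-a-e$ is $\Lambda(\sigma,e)$. We may therefore form $\Lambda(\sigma_1,e_1)$ and repeat. By Theorem 2, after $m$ steps we have a cone $\Lambda_m$ with

$$g(\Lambda_m)=(1+t+\dots+t^{m-1})\,g(\sigma)+t^mg(\bar\sigma).$$

For $k\ge0$ and large $m$,

$$g_{m+k}(\Lambda_m)=g_k(\bar\sigma)+\sum_{i>k}g_i(\sig)\Big|_{\sig=\sigma}\le m+k .$$

In this range Macaulay's inequality says just that $g_{m+k+1}(\Lambda_m)\le g_{m+k}(\Lambda_m)$. That is precisely

$$g_{k+1}(\bar\sigma)\le g_k(\bar\sigma)+g_{k+1}(\sigma).$$

In the other direction, Theorem 1 lets the conjecture pass through the construction $\Lambda$.

**Theorem 3.** *If $g(\sigma)$ and $g(\bar\sigma)$ are M-sequences, then so is $g(\Lambda(\sigma,e))$.*

By Theorem 2 and (4), this is a consequence of the following numerical fact. Lemmas of this type are familiar in the subject; compare [BFS]. We include a proof.

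**Lemma.** *Let $(p_k)$ and $(q_k)$ be M-sequences, and put $c_k=p_k+q_{k-1}$, with $q_{-1}=0$. If $q_k\le c_k$ for all $k$, then $(c_k)$ is an M-sequence.*

*Proof.* Order the monomials of each degree as follows: $u$ precedes $u'$ if $u$ has the smaller exponent at the last variable where they differ. We use Macaulay's theorem in two forms.

- The initial segments whose sizes are the terms of an M-sequence form a set closed under division.
- If all degree $k$ divisors of a set of monomials of degree $k+1$ lie in a set of size $c$, then the first set has at most $c^{\langle k\rangle}$ elements.

Let $A_j$ be the initial segment of size $p_j$ among the monomials of degree $j$ in $x_1,x_2,\dots$. Let $B_j$ be the initial segment of size $q_j$ among those in $x_0,x_1,\dots$. Fix $k\ge1$ and put

$$C=A_k\cup x_0B_{k-1},\qquad |C|=c_k.$$

We construct a set $B\subset C$ of size $q_k$, all of whose degree $k-1$ divisors lie in $B_{k-1}$. Every element $x_0u$ of $x_0B_{k-1}$ has this divisor property, since its divisors other than $u$ precede $u$. If $q_k\le q_{k-1}$, take $B$ inside $x_0B_{k-1}$.

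Otherwise let $B$ consist of $x_0B_{k-1}$ and the first $q_k-q_{k-1}$ monomials of degree $k$ not involving $x_0$. These last monomials lie in $A_k$, because $q_k-q_{k-1}\le p_k$. They also lie in $B_k$, because $B_k$ is an initial segment containing at most $q_{k-1}$ multiples of $x_0$. So their degree $k-1$ divisors lie in $B_{k-1}$.

The set $A_{k+1}\cup x_0B$ has $c_{k+1}$ elements. Each of its degree $k$ divisors lies in $A_k$, in $B$, or in $x_0B_{k-1}$, and hence in $C$. Thus $c_{k+1}\le c_k^{\langle k\rangle}$. ∎

Recall that the Cayley polytope of $P_0,\dots,P_m\subset\mathbb R^p$ is the convex hull of the sets $P_j\times\{\epsilon_j\}$, where $\epsilon_0,\dots,\epsilon_m$ is the standard basis of $\mathbb R^{m+1}$.

**Corollary 2.** *Let $R\subset\mathbb R^p$ be a polytope all of whose affine images satisfy Stanley's conjecture. This holds, for instance, if $\dim R\le5$. Then the Cayley polytope of $R$ and any finite number of segments in $\mathbb R^p$ satisfies Stanley's conjecture.*

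*Proof.* In dimension at most five the only condition is $g_2\le\binom{g_1+1}{2}$, which is Bayer's bound.

For the main assertion, allow segments to degenerate to points, and use induction on their number $m$. Let $\sigma$ be the cone over the Cayley polytope of $R$ and the first $m-1$ segments. Write the last segment as $[u,u+e]$.

If $e=0$, or if $e$ is not in the span of $\sigma$, the new cone is a simple or twofold pyramid over $\sigma$, and $g$ is unchanged. Otherwise it is linearly isomorphic to $\Lambda(\sigma,e)$. Here $\bar\sigma$ is the cone over the Cayley polytope of the images modulo $e$ of $R$ and the first $m-1$ segments. The induction hypothesis applies to both $\sigma$ and $\bar\sigma$, and Theorem 3 finishes the proof. ∎

**Example.** Let $R$ be an octahedron. It is a face of each of these Cayley polytopes, and every triangulation of it has an interior edge or an interior vertex. So the cones over them have no small simplicial subdivision. The usual way of putting a ring structure on intersection cohomology, by passing to a small resolution, is not available for them.

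Finally, we compare these results with the counting of lattice points. Let $Q'\subset\mathbb R^{d+1}$ be a full-dimensional lattice polytope and $I$ the unit segment on the last axis. Let $Q$ be the projection of $Q'$ along $I$, and $P$ the Cayley polytope of $Q'$ and $I$. Adding $iI$ to $jQ'$ adds exactly $i$ lattice points over each lattice point of $jQ$. Summing over $i$ and $j$ gives, for the numerators of the Ehrhart series,

$$h^*(P)=h^*(Q')+t\,h^*(Q),$$

the exact counterpart of Theorem 2.

The counterpart of Theorem 1(a), however, is false. The tetrahedron $Q'$ with vertices $(0,0,0)$, $(1,0,0)$, $(0,0,1)$, $(1,N,1)$ has $h^*(Q')=1+(N-1)t^2$. Its projection has $h^*(Q)=1+(N-1)t$. For $N\ge3$ we get

$$h_1^*(Q)>h_0^*(Q)+h^*_1(Q').$$

So Theorem 1 is not a formal consequence of the identity, and the use of (2) is essential.
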